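# Topological Casimir effect in nanotubes and nanoloops beyond the Dirac approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The sign rules for the fermionic Casimir effect in carbon nanotubes, previously obtained in the Dirac model, are examined on the honeycomb lattice itself. We prove that for every chirality except $(2,0)$ the Casimir energy is positive for metallic tubes and negative for semiconducting ones. The error of the Dirac formula is bounded explicitly, and its leading correction is found. The rule for toroidal compactification holds for metallic tubes, including twisted ones, but fails for wide chiral semiconducting tubes. For finite tubes of any chirality whose edges each lie on one sublattice, the force is monotonic in the length. Edges on opposite sublattices obey the Dirac sign rule, with a single crossover. Edges on the same sublattice give metallic tubes a stable equilibrium length.

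## 1. Introduction

At low energies the electrons in graphene behave as a Dirac field in $2+1$ dimensions [1]. Rolling the sheet into a tube or a torus changes the ground-state energy of this field. Saharian [2], building on Refs. [3,4], obtained three sign rules for this topological Casimir effect:

1. The energy is positive for metallic tubes and negative for semiconducting ones.
2. Closing a tube into a torus raises the energy for a metallic-type axial period and lowers it for a semiconducting-type period.
3. The edges of a finite metallic tube attract. Those of a semiconducting tube attract at short lengths and repel at long ones.

Magnetic flux and local densities were added in Ref. [5], and bag edges were reconsidered in Ref. [6]. All these results concern the continuum model, which describes the limit of large circumference and comes with no error estimate. Casimir energies of lattice fermions have been studied in other geometries [7], including numerically for graphene ribbons [8]. We know of no treatment of the three rules on the lattice for arbitrary chirality.

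Here we work with the full nearest-neighbour model, of which the Dirac model is the limit. We prove rule 1 for all tubes but one and find where rules 2 and 3 hold and where they fail. The lattice corrections are large: for a semiconducting zigzag tube of diameter 1 nm, the leading one is about 25%.

Section 2 treats infinite cylinders and contains the main estimate. Section 3 applies it to tori and Section 4 to tubes with edges. Section 5 collects the results and their limitations.

## 2. Cylindrical nanotubes

### 2.1. The model

We set the hopping amplitude and the lattice constant to 1, so that $\hbar v_F=\sqrt3/2$. Energies refer to one spin projection at half filling. As in Ref. [2], curvature and electron interactions are neglected.

Let $\mathbf a_1,\mathbf a_2$ be unit vectors at $60^\circ$. The atom $A_{\mathbf R}$ is bonded to $B_{\mathbf R}$, $B_{\mathbf R+\mathbf a_1}$ and $B_{\mathbf R+\mathbf a_2}$. The bands are $\pm|f|$, with $f=1+z_1+z_2$ and $z_j=e^{i\mathbf k\cdot\mathbf a_j}$. Define

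$$
h(\mathbf R)=\langle |f|\,e^{i\mathbf k\cdot\mathbf R}\rangle,\qquad U(\mathbf R)=-\frac{4\pi}{3}R^3h(\mathbf R), \tag{1}
$$

where the average is over the Brillouin zone. By symmetry we may take $\mathbf R=n\mathbf a_1+m\mathbf a_2=(n,m)$ with $n\ge m\ge0$. We write

$$
N=n+m,\quad d=n-m,\quad \beta=2\pi d/3,\quad \tau=d/\sqrt3,\quad \kappa=N+i\tau .
$$

Then $R\le N$, $|\kappa|=2R/\sqrt3$ and $\arg\kappa=\pi/6-\theta$, where $\theta$ is the chiral angle measured from the zigzag direction. A vector is called metallic if $3\mid d$ and semiconducting otherwise.

Flat graphene has energy $-h(0)$ per cell. On a tube with chiral vector $\mathbf C$, circumference $L=|\mathbf C|$ and magnetic flux phase $\phi$, the momenta satisfy $\mathbf k\cdot\mathbf C\equiv\phi \pmod{2\pi}$. The Fourier series of $|f|$ converges absolutely by Eq. (11) below. Averaging it over these lines gives the Casimir energy per cell,

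$$
\varepsilon=\frac{3}{2\pi L^3}\sum_{j\ge1}\frac{U(j\mathbf C)}{j^3}\cos j\phi . \tag{2}
$$

The Dirac value $\varepsilon_D$ of Refs. [2,5] is obtained by replacing $U(j\mathbf C)$ with $\cos j\beta$. At $\phi=0$ the sum then equals $\zeta(3)$ for metallic tubes and $-4\zeta(3)/9=-0.534\ldots$ for semiconducting ones. We take $\phi=0$ unless stated otherwise.

### 2.2. Long lattice vectors

Shifting the contour onto the cut $\psi=i\xi$, $\xi>y$, gives, for $N\ge1$,

$$
-\frac12\int_0^{2\pi}\!\sqrt{2\cosh y-2\cos\psi}\;e^{iN\psi}d\psi
=Q_N(y)\equiv\int_y^\infty\! e^{-N\xi}\sqrt{2\cosh\xi-2\cosh y}\,d\xi . \tag{3}
$$

Put $z_{1,2}=-e^{i(\psi\pm u)}$ with $|u|<\pi/2$. Then $|f|^2=r(2\cosh\rho-2\cos\psi)$, where $r=e^\rho=2\cos u$. With $u=\pi/3-v$, Eqs. (1) and (3) give

$$
U(\mathbf R)=\frac{8R^3}{3\pi}\int_{-\pi/6}^{\pi/3}\sqrt r\,Q_N(|\rho|)\cos(\beta+dv)\,dv . \tag{4}
$$

We compare $\sqrt r\,Q_N(|\rho|)$, extended by zero, with $Q_N(\sqrt3|v|)$ on the whole line. Assume $N\ge9$.

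**The comparison integral.** Substituting $\xi=p+q$ and $\sqrt3v=p-q$, we find

$$
\int_{-\infty}^{\infty} Q_N(\sqrt3|v|)e^{idv}dv=\frac4{\sqrt3}|\Lambda(\kappa)|^2,\qquad
\Lambda(\kappa)=\int_0^\infty e^{-\kappa p}\sqrt{\sinh p}\,dp. \tag{5}
$$

Since $0\le\sqrt{\sinh p}-\sqrt p\le p^{5/2}\cosh p/12$, we have $\Lambda=\frac{\sqrt\pi}2\kappa^{-3/2}(1+\epsilon_1)$ with

$$
|\epsilon_1|\le\tfrac5{32}|\kappa|^{3/2}\left[(N-1)^{-7/2}+(N+1)^{-7/2}\right]<0.43/N^2 .
$$

The comparison function therefore contributes $\cos\beta$ to $U$, up to an error smaller than $0.9/N^2$.

**The remainder.** The function $Q_N$ decreases to zero, so

$$
\int\left|\sqrt r\,Q_N(|\rho|)-Q_N(\sqrt3|v|)\right|dv\le\int_0^\infty(-Q_N')\,\Phi\,dy,\qquad
\Phi(y)=\int\left|\sqrt r\,1_{|\rho|<y}-1_{\sqrt3|v|<y}\right|dv. \tag{6}
$$

Concavity of $\rho(v)$ gives $\rho\le\sqrt3v$. The difference inside $\Phi$ is thus nonnegative for $0<v<\pi/3$ and nonpositive for $v<0$. For $y\le\ln2$ it follows that

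$$
\Phi(y)=\int_0^y[J(\rho)-J(-\rho)]\,d\rho,\qquad J=\sqrt r\,\frac{dv}{d\rho}=\frac{e^{3\rho/2}}{\sqrt{4-e^{2\rho}}}.
$$

All Taylor coefficients of $J$ are positive. Hence $\Phi=c_0y^2+\dots$, with $c_0=11/(6\sqrt3)$, and $(\Phi-c_0y^2)/y^4$ is increasing. Using $\sqrt{\cos u}\le1-u^2/4$ at the endpoint,

$$
\Phi(\ln2)\le\sqrt2\Big(\frac\pi3-\frac{\pi^3}{324}\Big)-\int_{1/2}^1\frac{\sqrt r}2\Big(1+\frac{r^2}8\Big)dr<1.114 .
$$

So $\Phi\le c_0y^2+2.63\,y^4$ on $[0,\ln2]$. This bound persists for $y>\ln 2$, because there $\Phi'\le2/\sqrt3<2c_0\ln2$. In terms of $s=2\cosh y-2\ge y^2+y^4/12$ it implies

$$
\Phi\le1.06\,s+2.55\,s^2 . \tag{7}
$$

Now integrate by parts in Eq. (6) and do the $s$ integral first. With $D_N=(N^2-\frac14)(N^2-\frac94)$,

$$
\int Q_N\,ds=\frac23\int_0^\infty\! e^{-N\xi}\Big(2\sinh\frac\xi2\Big)^3d\xi=\frac4{D_N},
$$

$$
\int Q_N\,d(s^2)=\frac8{15}\int_0^\infty\! e^{-N\xi}\Big(2\sinh\frac\xi2\Big)^5d\xi=\frac{64}{D_N(N^2-\frac{25}4)} .
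$$

Combining these estimates, we obtain for $N\ge9$

$$
|U(\mathbf R)-\cos\beta|\le\eta(\mathbf R)\equiv\frac{R^3}{D_N}\Big(3.6+\frac{139}{N^2-25/4}\Big)+\frac{0.9}{N^2}. \tag{8}
$$

At $R=N$ the product $N\eta$ decreases with $N$, and it is below 5 at $N=11$. Thus $\eta<5/N$ for all $N\ge11$. Also $\eta<0.45$ for $N=9$, $m\ge3$ (where $R^2\le63$) and for $N=10$, $m\ge2$ (where $R^2\le84$).

### 2.3. Short lattice vectors

The remaining coefficients can be found in closed form. The moments $W_3(p)=\langle|f|^p\rangle$ are those of a planar three-step random walk. It is known [9,10] that

$$
W_3(-1)=\alpha,\qquad W_3(1)=\alpha+\alpha',\qquad 9W_3(3)=42W_3(1)-9W_3(-1),
$$

where

$$
\alpha=\frac{3\cdot2^{1/3}\,\Gamma(1/3)^6}{16\pi^4}\approx0.89644079,\qquad \alpha'=\frac6{\pi^2\alpha}\approx0.67815645 .
$$

We have $W_3(3)=3h(0,0)+6h(1,0)$. A further relation comes from averaging the identity

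$$
z_1\partial_{z_1}(f|f|)-z_2\partial_{z_2}\Big(f|f|\frac{z_2}{z_1}\Big)=|f|\Big[\frac32\Big(z_1-\frac{z_2^2}{z_1}\Big)-f\frac{z_2}{z_1}\Big],
$$

which gives $h(1,0)+5h(1,1)=0$. Therefore

$$
h(0,0)=\alpha+\alpha',\qquad h(1,0)=\frac{2\alpha+5\alpha'}{18},\qquad h(1,1)=-\frac{h(1,0)}5. \tag{9}
$$

The Fourier transform of $\nabla|f|^3=\frac32|f|\nabla|f|^2$ reads

$$
6\mathbf R\,h(\mathbf R)+\sum_{\boldsymbol\delta}(2\mathbf R+3\boldsymbol\delta)\,h(\mathbf R+\boldsymbol\delta)=0,
$$

where $\boldsymbol\delta$ runs over the six unit lattice vectors. Eliminating $h(n,m+1)$ between its two components gives

$$
\begin{aligned}
h(n+1,m)={}&h(n-1,m)+h(n-1,m+1)-h(n+1,m-1)\\
&-\frac{2n}{2N+3}\big[3h(n,m)+2h(n-1,m)+2h(n,m-1)\\
&\qquad\qquad+h(n+1,m-1)+h(n-1,m+1)\big].
\end{aligned} \tag{10}
$$

Together with $h(n,m)=h(m,n)$ and $h(n,-1)=h(n-1,1)$, this generates Table 1 by rational arithmetic.

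**Table 1.** Exact coefficients in $h=b\alpha+b'\alpha'$, with $U$ rounded to two decimals.

| $\mathbf R$ | $b$ | $b'$ | $U$ | $\mathbf R$ | $b$ | $b'$ | $U$ |
|---|---|---|---|---|---|---|---|
| (0,0) | 1 | 1 | – | (3,3) | 139/825 | −863/3822 | 1.23 |
| (1,0) | 1/9 | 5/18 | −1.21 | (7,0) | −2333/81675 | 17207/447174 | −0.70 |
| (2,0) | 17/225 | −1/9 | 0.26 | (6,1) | −599/9075 | 4349/49686 | −0.22 |
| (1,1) | −1/45 | −1/18 | 1.25 | (5,2) | −13411/81675 | 7417/34398 | 0.99 |
| (3,0) | −1/15 | 23/294 | 0.76 | (4,3) | −367/1485 | 11275/34398 | −0.70 |
| (2,1) | −1/25 | 1/14 | −0.98 | (8,0) | 598379/23604075 | −7453/223587 | −0.26 |
| (4,0) | 7/135 | −85/1323 | −0.78 | (7,1) | 91963/1388475 | −39497/447174 | 0.95 |
| (3,1) | 13/225 | −67/882 | −0.05 | (6,2) | 5911/30855 | −6275/24843 | −0.69 |
| (2,2) | 17/225 | −1/9 | 1.33 | (5,3) | 474227/1388475 | −15517/34398 | −0.37 |
| (5,0) | −3317/81675 | 143/2646 | −0.13 | (4,4) | 51857/126225 | −9361/17199 | 1.14 |
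| (4,1) | −19/297 | 215/2646 | 0.90 | (9,0) | −11953/524535 | 532055/17936646 | 0.95 |
| (3,2) | −263/2475 | 127/882 | −0.83 | (8,1) | −1573573/23604075 | 751957/8496306 | −0.67 |
| (6,0) | 181/5445 | −3385/74529 | 0.91 | (7,2) | −303559/1388475 | 2457071/8496306 | −0.30 |
| (5,1) | 1073/16335 | −2935/34398 | −0.74 | (10,0) | 484859/23604075 | −2173027/80714907 | −0.66 |
| (4,2) | 1009/7425 | −3079/17199 | −0.26 | (9,1) | 63401/944163 | −1100735/12417678 | −0.30 |

Every vector outside the table has $\eta<\min(0.46,\,5/R)$. Hence, for all $\mathbf R\ne0$,

$$
|U(\mathbf R)-\cos\beta|<5/R,\qquad |U(\mathbf R)|<1.46 . \tag{11}
$$

Moreover, $U>0$ on all metallic vectors, and $U<0$ on all semiconducting vectors other than $(2,0)$.

### 2.4. Sign and size of the Casimir energy

For a metallic tube every term of Eq. (2) is positive. Thus $\varepsilon>0$, and zero flux is the strict maximum of $\varepsilon(\phi)$ modulo $2\pi$. For semiconducting tubes there are four cases.

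- **$\mathbf C$ outside the table.** Equation (8) gives $\eta(j\mathbf C)\le\eta(\mathbf C)/j$. The sum in Eq. (2) is then below $-0.534+0.46\,\zeta(4)<0$.
- **$\mathbf C$ in the table, other than $(1,0)$ and $(2,0)$.** The terms with $3\nmid j$ are negative, and those with $3\mid j$ total less than $1.46\,\zeta(3)/27<0.07$. The first term is below $-0.12$, except for $(3,1)$, where the first two terms together are below $-0.12$.
- **$\mathbf C=(1,0)$.** The sum is below $-1.2+1.46(\zeta(3)-1)<0$.
- **$\mathbf C=(2,0)$.** Here $U(2j,0)>-1$ for $j\ge2$, so the sum exceeds $0.25-(\zeta(3)-1)>0$.

Using also Eq. (11) in Eq. (2), we arrive at the main result.

*The Casimir energy is positive for every metallic tube. It is negative for every semiconducting tube except $(2,0)$, for which it is positive. For all chiralities and all values of the flux,*

$$
|\varepsilon-\varepsilon_D|<\frac{15\,\zeta(4)}{2\pi L^4}<\frac{2.6}{L^4}. \tag{12}
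$$

The order $L^{-4}$ is optimal, as the leading correction shows. Write Eq. (4) as an integral over $\rho$. The region $|\rho|>1/2$ contributes an exponentially small amount, and elsewhere

$$
\sqrt3\,Je^{idv}=e^{i\tau\rho}\Big(1+\frac{11}6\rho+\frac{2i}3\tau\rho^2\Big)+O(\rho^2+N|\rho|^3+N^2\rho^4).
$$

Expanding the square root in Eq. (3) gives

$$
\int Q_N(|\rho|)\,\rho^ke^{i\tau\rho}d\rho=\pi(-i\partial_\tau)^k|\kappa|^{-3}+O(N^{-5-k}),
$$

and the absolute moments are $O(N^{-3-k})$. The two correction terms add up to

$$
\frac{5\pi i}2\,\frac{\tau(3N^2-\tau^2)}{|\kappa|^7}=\frac{5\pi i}2\,\frac{\cos3\theta}{|\kappa|^4}.
$$

Hence, uniformly in the direction of $\mathbf R$,

$$
U(\mathbf R)=\cos\beta-\frac{5\sqrt3}4\,\frac{\cos3\theta}{R}\sin\beta+O(R^{-2}). \tag{13}
$$

For $d\equiv\nu\pmod3$ with $\nu=0,\pm1$, summing over $j$ gives

$$
\frac{\varepsilon}{\varepsilon_D}=1+\nu\,\frac{135}{32\,\zeta(3)}\big(1-2^{-4}+4^{-4}-5^{-4}+\cdots\big)\frac{\cos3\theta}L+O(L^{-2}). \tag{14}
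$$

The coefficient of $\nu\cos3\theta/L$ is $3.30$. The two semiconducting families, which have equal energies in the Dirac model, are therefore split. The origin is trigonal warping, whose effect on band gaps is well known [11].

### 2.5. Massive field

A staggered potential $\pm\Delta$ replaces $|f|$ by $\sqrt{\Delta^2+|f|^2}$. Equation (4) then holds with $|\rho|$ replaced by $\xi_0$, where $4\sinh^2(\xi_0/2)=[(r-1)^2+\Delta^2]/r$.

Put $X=\sqrt{3v^2+\Delta^2}$ and $\mu=\Delta|\kappa|$. Replacing $\sqrt r\,Q_N(\xi_0)$ by

$$
\frac{XK_1(NX)}N=e^{-NX}\int_0^\infty e^{-Nt}\sqrt{t(t+2X)}\,dt
$$

and integrating over all real $v$ gives $U=(1+\mu)e^{-\mu}\cos\beta$. This is the massive formula of Ref. [2].

To bound the error, write the cosine in Eq. (4) as a real part. Fix a small constant $\varrho_0$, take $\Delta\le\varrho_0/2$, and substitute $\sqrt3v=\Delta\sinh w$. Move the part of the contour with $\varrho\equiv\Delta\cosh\operatorname{Re}w\le\varrho_0$ to the line $\operatorname{Im}w=\arg\kappa$. On this line

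$$
NX-idv=|\kappa|\varrho\equiv x,\qquad \xi_0=X+O(\varrho^2),\qquad r=1+O(\varrho).
$$

The connecting segments and the rest of the real axis contribute $O(e^{-0.9N\varrho_0})$. Since

$$
Q_N(\xi_0)=e^{-N\xi_0}\int_0^\infty e^{-Nt}\sqrt{4\sinh(t/2)\sinh(\xi_0+t/2)}\,dt,
$$

the two integrands differ on the shifted line by $O\big(N^{-3}(1+x)^{5/2}e^{-x+c_1N\varrho^2}\big)$, with $c_1$ an absolute constant. For small $\varrho_0$ we have $c_1N\varrho^2\le c_1N\Delta^2+(x-\mu)/2$. Also $|dv|\le x\,dx/(|\kappa|\sqrt{x^2-\mu^2})$. Integration over $x>\mu$ yields

$$
U=(1+\mu)e^{-\mu}\cos\beta+O\big(R^{-1}(1+\mu)^3e^{-\mu+c_1N\Delta^2}\big).
$$

The Dirac sum over $j$ has modulus at least $(\frac12-\frac{\zeta(3)}{27})(1+\mu)e^{-\mu}$, where $\mu$ refers to $\mathbf C$. For large $L$ and $\Delta^2L\le1$ we therefore obtain

$$
\varepsilon/\varepsilon_D=1+O(L^{-1}+\Delta^2L). \tag{15}
$$

*Thus rule 1 holds for a massive field whenever $L^{-1}$ and $\Delta^2L$ are below an absolute constant.* This includes the continuum regime of fixed $\Delta L$.

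Some restriction on the mass is necessary. Fix $\Delta>0$. Then $h(n,0)$ is the $n$th Fourier coefficient in $z_1$ of

$$
\big\langle\sqrt{\Delta^2+1+r^2-2r\cos\psi}\,\big\rangle_\psi
=\sqrt{\Delta^2+1+r^2}\;{}_2F_1\Big(-\tfrac14,\tfrac14;1;\tfrac{4r^2}{(\Delta^2+1+r^2)^2}\Big),
$$

where $r^2=2+z_1+z_1^{-1}$. The radicand on the left vanishes only on the arcs $|r|^2=1+\Delta^2$, $|\operatorname{Re}r|\le1$. Circles of constant $|z_1|$ map to ellipses with foci $r=\pm2$, and these first meet the arcs at $r=\pm1\pm i\Delta$.

Inside the unit disc, the nearest singularities are therefore a pair $z_*,\bar z_*$ of type $(z_1-z_*)\ln(z_1-z_*)$. The relation $2\cos u=1+i\Delta$ gives $\pi/3<|\operatorname{Re}u|<\pi/2$, so $\chi=|\arg z_*|$ lies in $(2\pi/3,\pi)$. Singularity analysis [12] now gives

$$
\varepsilon=n^{-2}|z_*|^n\,[c\cos(n\chi+\chi_0)+o(1)],\qquad c\ne0 .
$$

Since $2\pi<3\chi<3\pi$, both signs occur infinitely often in each class of $n$ modulo 3. *For any fixed nonzero mass, rule 1 fails for infinitely many metallic and infinitely many semiconducting tubes.* From now on $\Delta=0$.

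## 3. Toroidal nanotubes

Close the tube by a second period $\mathbf T$. We allow a twist, so $\mathbf T$ need not be perpendicular to $\mathbf C$. Let $H$ be the length of its perpendicular component. The energy per cell changes by

$$
\delta\varepsilon=\frac3{2\pi}\sum_{j\ge1}\sum_{l\in\mathbb Z}\frac{U(j\mathbf T+l\mathbf C)}{|j\mathbf T+l\mathbf C|^3}. \tag{16}
$$

**Both periods metallic.** Every term is positive. *Hence $\delta\varepsilon>0$ for all sizes and all twists.*

**Metallic $\mathbf C$, semiconducting $\mathbf T$.** Let $H\ge15$ and $S_j=\sum_l|j\mathbf T+l\mathbf C|^{-3}$. By Eq. (11),

$$
\delta\varepsilon\le\frac3{2\pi}\sum_{j\ge1}\Big(\cos\frac{2\pi j}3+\frac1{3j}\Big)S_j . \tag{17}
$$

Comparing the unimodal sum $S_j$ with an integral gives $|S_j-2/(Lj^2H^2)|\le(jH)^{-3}$. If $H\ge L$, the relative error is at most $1/(2j)$. The sum in Eq. (17) is then at most

$$
\frac2{LH^2}\Big[-\frac{\zeta(2)}3+\frac{16\,\zeta(3)}{27}-\frac{79\,\zeta(4)}{486}\Big]<0 .
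$$

If instead $\mathbf T\perp\mathbf C$, Poisson summation gives

$$
j^2S_j=\frac2{LH^2}\Big[1+2\sum_{k\ge1}x_kK_1(x_k)\Big],\qquad x_k=\frac{2\pi kjH}L,
$$

which decreases with $j$. So $S_{3j}\le S_j/9$ and $\sum_{3\mid j}S_j\le\frac18\sum_{3\nmid j}S_j$. The brackets in Eq. (17) are at most $-1/6$ for $3\nmid j$ and at most $10/9$ for $3\mid j$, so the sum is again negative.

*Hence $\delta\varepsilon<0$ for $H\ge15$, provided that the torus is untwisted or $H\ge L$.*

**Semiconducting $\mathbf C$.** Adding $\mathbf C$ to $\mathbf T$ now changes the type of $\mathbf T$, so rule 2 concerns untwisted tori. With $g=\gcd(n,m)$, their periods are $p\mathbf T_0$, where $\mathbf T_0=(-n-2m,\,2n+m)/g$. This vector is always metallic, so the Dirac model predicts $\delta\varepsilon>0$ for every $p$. On the lattice,

$$
\delta\varepsilon=2\sum_{j\ge1}\gamma(jp),\qquad \gamma(p)=-\big\langle|f|e^{ip\mathbf k\cdot\mathbf T_0}\big\rangle_{\mathbf k\cdot\mathbf C\in2\pi\mathbb Z}.
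$$

For a zigzag tube, put $z_1=e^{2iu}$ and $z_2=-e^{i(u+\psi)}$. By Eq. (3), $\gamma(p)$ is the mean of $\sqrt r\,Q_{2p}(|\ln r|)/\pi$ over the $n$ allowed values of $r=|1+z_1|$. It is positive, and the prediction holds.

For a chiral tube, shift $\mathbf k$ by an imaginary multiple of $\mathbf T_0$. The singularities are the zeros of $f(\mathbf k)f(-\mathbf k)$. For large $L$ the nearest ones are simple zeros at a small displacement $\mathbf q$ from a Dirac point, with

$$
\mathbf q\cdot\mathbf q=O(|\mathbf q|^3),\qquad \operatorname{Im}\mathbf q\parallel\mathbf T_0,\qquad \mathbf q\cdot\mathbf C=\pm2\pi/3 .
$$

The next ones, with $\mathbf q\cdot\mathbf C=\mp4\pi/3$, are asymptotically twice as far from the real axis. Two branch points therefore dominate, one from each valley, with conjugate Bloch factors $\lambda,\bar\lambda$. The axial component of $\operatorname{Re}\mathbf q$ is $O(L^{-2})$, so $\chi=\arg\lambda=\operatorname{Re}\mathbf q\cdot\mathbf T_0=O(1/L)$.

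We claim that $\chi\ne0$. At a zero of $f$, the three numbers $e^{i\mathbf k\cdot\mathbf e_j}$, with $\mathbf e_j$ the bond vectors, form a triangle. If $\chi=0$, then $\operatorname{Re}\mathbf q\parallel\mathbf C$. The angle $\psi_j$ opposite side $j$ and the logarithm of that side are then both nonconstant affine functions of $\mathbf T_0\cdot\mathbf e_j$. By the law of sines, the three points $(\psi_j,\ln\sin\psi_j)$ are collinear. Strict concavity of $\ln\sin$ forces two of the numbers $\mathbf T_0\cdot\mathbf e_j$ to coincide, which happens only for zigzag tubes.

The two square-root singularities give [12]

$$
\delta\varepsilon=p^{-3/2}|\lambda|^p\,[c\cos(p\chi+\chi_0)+o(1)],\qquad c\ne0 .
$$

*Rule 2 thus holds for all untwisted semiconducting zigzag tori. For every sufficiently wide chiral semiconducting tube, $\delta\varepsilon$ changes sign infinitely often as the torus is lengthened.*

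## 4. Finite-length nanotubes

Assume $N\ge2$. For $\mathbf R=(n_1,n_2)$, assign $A_{\mathbf R}$ the level $\ell=(nn_2-mn_1)/g$ and $B_{\mathbf R}$ the level $\ell+m/g$. Each level contains $g$ atoms of each sublattice, and successive levels are $\sqrt3g/(2L)$ apart along the axis. An $A$ atom at level $\ell$ is bonded to $B$ atoms at levels $\ell$, $\ell+m/g$ and $\ell+N/g$.

We consider two kinds of finite tube.

- **Type I** contains all atoms at levels $0,\dots,M-1$. One edge lies on sublattice $B$ and the other on sublattice $A$. For $m=0$ these are the usual zigzag edges. For $m>0$ each edge also has $m$ singly bonded atoms.
- **Type II** contains the $A$ atoms at levels $0,\dots,M-1$ and the $B$ atoms at levels $0,\dots,M-1+N/g$. Both edges lie on sublattice $B$.

Let $E_M$ be the ground-state energy, with $E_0=0$. Subtracting the energy of flat graphene, which is the lattice form of the renormalization in Refs. [2,4], gives the force per unit edge length:

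$$
P_M=-\frac2{\sqrt3\,g}\left[E_{M+1}-E_M+g\,h(0)\right]. \tag{18}
$$

Negative values mean attraction.

For a set $V$ of atoms, let $Z$ be its $A$–$B$ adjacency block and let $\mathcal K=\begin{pmatrix}0&Z\\-Z^t&0\end{pmatrix}$. The energy is minus the sum of the singular values of $Z$. Coulson's formula [13] expresses it as

$$
E(V)=-\frac1\pi\int_0^\infty\ln\mathcal D(V)\,d\omega,\qquad \mathcal D(V)=\det(1+\mathcal K/\omega).
$$

The matrix $G=(1+\mathcal K/\omega)^{-1}$ satisfies $0<G_{xx}\le1$ and $G_{yx}=\pm G_{xy}$, with the upper sign when $x$ and $y$ lie on the same sublattice. Jacobi's identity gives

$$
\frac{\mathcal D(V)\,\mathcal D(V\setminus\{x,y\})}{\mathcal D(V\setminus x)\,\mathcal D(V\setminus y)}=1\mp\frac{G_{xy}^2}{G_{xx}G_{yy}} . \tag{19}
$$

This sublattice alternation is familiar for point impurities [13,14], and a related determinant inequality is used in information theory [15]. We apply it to whole edges.

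Let $V$ be the tube with $M+1$ levels, $M\ge1$. Let $\mathcal X$ be its $A$ atoms at level 0. Let $\mathcal Y$ be its $B$ atoms at level $M$ for type I, and its $A$ atoms at level $M$ for type II. Deleting either set leaves the tube with $M$ levels, and deleting both leaves the tube with $M-1$ levels. The isolated atoms that also remain have zero energy.

Deleting the atoms one at a time writes $E_{M+1}-2E_M+E_{M-1}$ as a sum of $g^2$ terms, one for each pair in $\mathcal X\times\mathcal Y$. By Eq. (19) they all have the same sign, so

$$
P_{M-1}\le P_M\quad\text{(type I)},\qquad P_{M-1}\ge P_M\quad\text{(type II)}. \tag{20}
$$

The matrix $Z$ differs from that of a torus in a number of entries that stays bounded as $M\to\infty$. Hence $E_M/(gM)\to\varepsilon-h(0)$, and the monotone sequence $P_M$ converges to

$$
P_\infty=-2\varepsilon/\sqrt3 .
$$

At the other end of the sequence, $P_0=\frac2{\sqrt3}(\bar\sigma-1.5745\ldots)$, where $\bar\sigma$ is the mean singular value at $M=1$. For type I the mean square is 1 or 2, so $\bar\sigma\le\sqrt2$ and $P_0<0$. For type II the squares lie in $[1,5]$ and have mean 3, so $\bar\sigma\ge(1+\sqrt5)/2$ and $P_0>0$.

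Combining this with the sign of $\varepsilon$ from Section 2, *we obtain the following for every chirality with $N\ge2$ other than $(2,0)$:*

| Edges | Metallic tube | Semiconducting tube |
|---|---|---|
| Opposite sublattices (I) | attractive at all lengths | one sign change, from attraction to repulsion |
| Same sublattice (II) | one sign change, from repulsion to attraction | repulsive at all lengths |

The first row is rule 3, now with uniqueness of the crossover. In the second row the short-distance force is reversed, and a metallic tube has a stable equilibrium length.

For very small $M$ a chiral segment consists of disconnected fragments, so we check that the crossover is not an artefact of that regime. Take $M=kN/g$, which corresponds to a length of at least $\sqrt3k/2$. Each $y\in\mathcal Y$ is joined to some $x\in\mathcal X$ by a path of at most $2k$ bonds that avoids the rest of $\mathcal X\cup\mathcal Y$. The path alternates between bonds within a level and bonds descending $N/g$ levels.

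All shortest paths contribute with the same sign to the Neumann series of $G_{xy}$, and $\|\mathcal K\|\le3$. Therefore $|G_{xy}|\ge\omega^{-2k}/2$ for $\omega$ above a threshold depending only on $k$. Equation (19) then gives $|P_M-P_{M-1}|\ge c(k)>0$, uniformly in $\mathbf C$. Since $P_\infty=O(L^{-3})$, for large $L$ all $P_{M'}$ with $M'<M$ have the sign of $P_0$. *The crossover length thus tends to infinity with the circumference.*

## 5. Conclusion

We have carried the Casimir sign rules for nanotubes from the Dirac model to the honeycomb lattice.

For massless electrons on a cylinder, the rule holds for every chirality except $(2,0)$. The error of the Dirac formula is bounded by Eq. (12), and its leading part, Eq. (14), separates the two semiconducting families. With a mass, the rule holds for wide tubes when $\Delta^2L$ is small, but it cannot hold for all circumferences.

For tori, the rule holds for metallic tubes under the conditions of Section 3 and for untwisted semiconducting zigzag tubes. It fails for wide chiral semiconducting tubes.

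For finite tubes with single-sublattice edges, the force is monotonic in the length. Its sign pattern is fixed by whether the tube is metallic and whether the two edges share a sublattice.

These statements concern the rigid, noninteracting nearest-neighbour model. We have not treated edges containing both sublattices, or tori with a semiconducting axial period and $H<15$. The constants in Eq. (15) and the width threshold for chiral tori have not been made explicit.
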